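\documentclass[10pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\newcommand\PP{\mathbb P}
\newcommand\CC{\mathbb C}
\newcommand\ZZ{\mathbb Z}
\newcommand\NN{\mathbb N}
\newcommand\OO{\mathcal O}
\newcommand\II{\mathcal I}
\newcommand\pf{\mathfrak P}
\DeclareMathOperator\Res{Res}
\DeclareMathOperator\ev{ev}
\DeclareMathOperator\cd{cd}
\DeclareMathOperator\coker{coker}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\SL{SL}

\title{The minimal size of a resultant system for $s$ forms in $n$ variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
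We study the least number of polynomial conditions on the coefficients of $s$ forms of degree $d$ in $n$ variables that express the existence of a common zero. If $N$ is the number of coefficients of each form, we show that $(s-1)N-(n-1)^2+1$ conditions suffice. This improves the bound $sN-n^2+1$ for all $n\geq 3$ and $d\geq 2$.

We also show that the saving of one whole form is asymptotically the best possible. Over the complex numbers, for $n\geq 5$ and $d\geq s^5$, at least $(s-1-O(s^{-1/3}))N$ conditions are needed. The obstruction comes from systems with more than $N$ transversal common zeros, which we construct on products of projective lines. We give an application to the cohomological dimension of the resultant ideal.
\end{abstract}

\section{Introduction}

This work concerns the number of equations produced by elimination. Let $f_1,\dots,f_s$ be forms of degree $d$ in $n$ variables, with $s\geq n\geq 2$, and write $N=\binom{d+n-1}{n-1}$. A \emph{resultant system} is a finite set of polynomials in their $sN$ coefficients that vanish simultaneously if and only if the forms have a common zero in $\PP^{n-1}$. We denote by $\rho=\rho(n,d,s)$ the least size of a resultant system.

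Resultant systems go back to Kronecker (cf.\ \cite{vdW}, and \cite{Abr} for a more recent construction). The problem of finding their minimal size was studied by G.~Lyubeznik \cite{Ly} for polynomials in one variable. For $s=n$ the Macaulay resultant gives $\rho=1$, and for $d=1$ W.~Bruns and R.~Schw\"anzl \cite{BS} proved that $\rho=(s-n)n+1$. In general one can take resultants of linear combinations of the forms, as in the recent work of M.~L.~Do\u{g}an, E.~Tsigaridas and Z.~Zafeirakopoulos \cite{DTZ}. These are invariant under $\SL_n$, and a dimension count modulo this group gives $\rho\leq sN-n^2+1$. This is the best general bound known to us, and its saving with respect to $sN$ does not grow with $d$.

We determine the true saving asymptotically. Precisely, for each $n\geq 5$ there is a constant $C_n$ such that, over $\CC$,
\[
 \bigl(s-1-C_n\,s^{-1/3}\bigr)N\ \leq\ \rho(n,d,s)\ \leq\ (s-1)N-(n-1)^2+1,\qquad\text{for } s>n,\ d\geq s^5 .
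\]
Hence $sN-\rho=(1+o(1))N$ as $s\to\infty$ in this range. The upper bound (Theorem \ref{upper}) holds for all $n,d,s$ and in every characteristic. The lower bound is Theorem \ref{lower}. It shows in particular that the formula $(s-n)N+1$, which is correct for $s=n$ and for $d=1$, fails in general. We do not obtain the exact value of $\rho$, and our lower bound does not cover $n\leq 4$.

For the upper bound we regard the coefficients of the last form as free variables and stratify the remaining ones. This follows the pattern of the proof of the Eisenbud--Evans theorem \cite{EE}, where one variable is left free.

For the lower bound we look for a system whose common zeros give many transversal branches of the variety of solvable systems. Points in general position give fewer than $N$ branches, which is not enough. We work first on $(\PP^1)^{n-1}$, where a Pfaffian set of points is linearly dependent and yet imposes almost independent conditions on first derivatives. We then pass to $\PP^{n-1}$ by patchworking, and finally we remove the unwanted zeros.

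\section{Preliminaries on elimination and commutative algebra}

Throughout, $V$ is the space of forms of degree $d$ in $n$ variables, and $\Sigma\subset V^s$ is the closed cone of systems with a common zero. We write $Z(\cdot)$ for zero sets in $\PP^{n-1}$. The ground field is algebraically closed, and it is $\CC$ in Section \ref{secPf} and from Section \ref{secGeo} on.

\subsection{The Macaulay resultant}

We recall the product formula for the resultant of $n$ forms (cf.\ \cite{Jou}). Fix $g_1,\dots,g_{n-1}\in V$. If $Z(g_1,\dots,g_{n-1})$ is infinite, then $\Res(g_1,\dots,g_{n-1},g)=0$ for all $g\in V$. If it is finite, then
\[
 \Res(g_1,\dots,g_{n-1},g)=\gamma\prod_{p\in Z(g_1,\dots,g_{n-1})}g(p)^{m_p},
\]
with $\gamma\neq 0$ and $m_p\geq 1$ independent of $g$. Following Kronecker, we expand
\begin{equation}\label{Rk}
 \Res(g_1,\dots,g_{n-1},g_n+\varepsilon g)=\sum_k R_k(g_1,\dots,g_n;g)\,\varepsilon^k .
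\end{equation}
The coefficient $R_k$ is homogeneous of degree $k$ in $g$. Taking the lowest term in $\varepsilon$ of each factor of the product, we get the following.

\begin{lem}\label{lowest}
Fix $g_1,\dots,g_n$, and assume that $k$ is the least index such that $R_k(g_1,\dots,g_n;\cdot)$ is not the zero polynomial. Then $R_k(g_1,\dots,g_n;g)=0$ if and only if $g$ vanishes at some point of $Z(g_1,\dots,g_n)$.
\end{lem}

\subsection{Cohomological dimension}

For an ideal $I$ of a noetherian ring $R$, let $\cd(I)$ be the largest $i$ with $H^i_I(R)\neq 0$. It depends only on the radical of $I$, does not increase under flat base change, and is at most the number of generators of $I$. Hence $\rho\geq\cd(I(\Sigma))$.

\begin{lem}\label{MV}
Let $P_1,\dots,P_m$ be generated by disjoint sets of $c\geq1$ variables in a polynomial or power series ring $R$ over a field. Then $\cd(P_1\cap\dots\cap P_m)\geq m(c-1)+1$.
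\end{lem}

\begin{proof}
Nonzero graded modules stay nonzero after completing the base ring at the origin, so we may assume that $R$ is a polynomial ring. The case $m=1$ is clear. Set $I=P_1\cap\dots\cap P_{m-1}$ and $i=\cd(I)+c$. As $I$ and $P_m$ involve disjoint variables, $H^i_{I+P_m}(R)\neq 0$ by the K\"unneth formula, while $H^i_I(R)=H^i_{P_m}(R)=0$. The Mayer--Vietoris sequence gives $H^{i-1}_{I\cap P_m}(R)\neq 0$, and we conclude by induction.
\end{proof}

\subsection{Pfaffian ideals}\label{secPf}

Let $t\geq 1$, and let $S$ be the polynomial ring in the entries of a generic alternating matrix of size $2t+1$. Let $\pf$ be the ideal of its $2t\times 2t$ Pfaffians.

\begin{thm}[D.~Buchsbaum and D.~Eisenbud; J.~Herzog]\label{pfaff}
The rings $S/\pf$ and $S/\pf^2$ are Cohen--Macaulay of codimension three, and $\pf$ has the resolution
\[
 0\to S(-2t-1)\to S(-t-1)^{2t+1}\to S(-t)^{2t+1}\to\pf\to 0 .
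\]
\end{thm}

We refer to \cite{BE} for $\pf$, and to \cite{He} or \cite{KU} for $\pf^2$. By generic perfection (cf.\ \cite[Thm.\ 3.5]{BV}), the minimal resolutions of both rings remain acyclic under any specialization in which the Pfaffians generate an ideal of grade at least three.

Set $X=(\PP^1)^3$ and $L=\OO_X(1,1,1)$. The canonical bundle of $X$ is $L^{-2}$, and $H^1(L^j)=H^2(L^j)=0$ for all $j\in\ZZ$.

\begin{prop}\label{points}
For each $t\geq 1$ there is a reduced set $\Gamma\subset X$ of $z_t:=t(t+1)(2t+1)$ points with the following properties, where $V_0:=H^0(L^{2t-1})$ has dimension $8t^3$.
\begin{enumerate}
\item The evaluations at the points of $\Gamma$ satisfy, up to a scalar, exactly one linear relation in $V_0^*$, and all its coefficients are nonzero.
\item The sheaf $\II_\Gamma\otimes L^{2t-1}$ is globally generated.
\item No nonzero element of $V_0$ vanishes to order two at every point of $\Gamma$.
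\end{enumerate}
\end{prop}

\begin{proof}
Take an alternating matrix of size $2t+1$ with general entries in $H^0(L)$. By Bertini's theorem it is transversal to the rank strata. The strata of corank $3$ and $5$ have codimensions $3$ and $10$, so the Pfaffians define a reduced finite set $\Gamma$. Theorem \ref{pfaff} gives an exact sequence
\begin{equation}\label{resol}
 0\to L^{-2}\to (L^{t-2})^{\oplus(2t+1)}\to (L^{t-1})^{\oplus(2t+1)}\to L^{2t-1}\to \OO_\Gamma\otimes L^{2t-1}\to 0 .
\end{equation}
This proves (2). As $L^{t-2}$ and $L^{t-1}$ have no higher cohomology, we also get
\[
 h^1(\II_\Gamma\otimes L^{2t-1})=h^3(L^{-2})=1,\qquad h^0(\II_\Gamma\otimes L^{2t-1})=(2t+1)\bigl(t^3-(t-1)^3\bigr).
\]
Hence there is exactly one relation, and $|\Gamma|=8t^3-(2t+1)(3t^2-3t+1)+1=z_t$.

By Serre duality, the class of \eqref{resol} in $\Ext^3(\OO_\Gamma\otimes L^{2t-1},L^{-2})$ is a linear form on $H^0(\OO_\Gamma\otimes L^{2t-1})$. Its pullback to $\Ext^3(L^{2t-1},L^{-2})=V_0^*$ is zero, so it is a relation. Since \eqref{resol} is a locally free resolution, this class generates the sheaf $\mathcal Ext^3(\OO_\Gamma\otimes L^{2t-1},L^{-2})$, which is nonzero at every point of $\Gamma$. This proves (1).

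Again by Theorem \ref{pfaff}, there is a resolution $0\to F_2\to F_1\to F_0\to\II_\Gamma^2\otimes L^{2t-1}\to 0$ by sums of powers of $L$, where $F_0$ is a sum of copies of $L^{-1}$. As $H^0(F_0)=H^1(F_1)=H^2(F_2)=0$, we obtain (3).
\end{proof}

\section{The algebraic construction}

We prove here the upper bound. Write a system as $(b,g)$, with $b\in V^{s-1}$ and $g\in V$, and set $\Sigma_b=\{g:(b,g)\in\Sigma\}$. If $Z(b)$ is infinite, then $\Sigma_b=V$. We view $b$ as an $(s-1)\times N$ matrix.

\begin{defn}
A subset of $V^{s-1}$ is \emph{saturated} if, together with a matrix, it contains all the matrices with the same row space and the same column space.
\end{defn}

The set $M_r$ of matrices of rank $r$ is a Zariski locally trivial bundle with fibre $\GL_r$ over a product of two Grassmannians. Hence a saturated set that meets $M_r$ has dimension at least $r^2$. Also, every saturated set is a cone.

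\begin{lem}\label{satcomp}
The irreducible components of a closed saturated set $B$ are saturated.
\end{lem}

\begin{proof}
Let $B_1$ be a component, of generic rank $r$. Then $B_1\cap M_r$ is a component of $B\cap M_r$, so it is the preimage of an irreducible closed subset $C$ of the product of Grassmannians. Consider the matrices whose row and column spaces are contained in those of some pair in $C$. They form a saturated set, which is closed because $C$ is projective. It is the image of a vector bundle over $C$ and contains $B_1\cap M_r$ as a dense subset. Hence it equals $B_1$.
\end{proof}

\begin{prop}\label{step}
Let $B\subset V^{s-1}$ be closed, saturated and non-empty. There exist a homogeneous polynomial $F$ vanishing on $\Sigma$ and a closed saturated set $B'\subset B$, with $\dim B'<\dim B$, such that
\[
 \{g\in V: F(b,g)=0\}=\Sigma_b\qquad\text{for all } b\in B\setminus B'.
\]
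\end{prop}

\begin{proof}
Let $B_1,B_2,\dots$ be the components of $B$. If $Z(b)$ is infinite for all $b\in B_i$, then any $F$ vanishing on $\Sigma$ works over $B_i$. Fix a component $B_i$ for which this is not the case, so that $Z(b)$ is finite (possibly empty) at its generic point. Let $r$ be its generic rank, and let $\mu$ be an $r\times r$ minor that does not vanish identically on it.

A matrix of rank $r$ with $\mu\neq 0$ factors uniquely as $P\gamma E$. Here $\gamma\in\GL_r$ is the submatrix defining $\mu$, and $P$ and $E$ contain the identity in the corresponding rows and columns, respectively. The entries of $P$ and $E$ are, up to sign, quotients of $r\times r$ minors by $\mu$. By Lemma \ref{satcomp}, $B_i\cap\{\mu\neq 0\}\cong\GL_r\times C$ for an irreducible affine variety $C$ of pairs $(P,E)$. The other components meet this set in $\GL_r\times C'$, with $C'\subsetneq C$ closed. The rows of $E$ are forms with zero set $Z(b)$.

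Let $g_1,\dots,g_n$ be general linear combinations, with constant coefficients, of the rows of $E$. Outside $Z(b)$, each of them cuts the dimension by one. So, at the generic point of $C$, the set $Z(g_1,\dots,g_{n-1})$ is finite and $Z(g_1,\dots,g_n)=Z(b)$. Let $k$ be the least index such that the function $R_k$ of \eqref{Rk} is not identically zero on $C\times V$. By constructibility, there is a nonzero regular function $u$ on $C$, vanishing on $C'$, such that
\[
 Z(g_1,\dots,g_n)=Z(b)\quad\text{and}\quad R_k(g_1,\dots,g_n;\cdot)\neq 0\qquad\text{wherever } u\neq 0 .
\]
Let $B_i'$ be the set of points of $B_i$ where $\mu=0$ or $u=0$. It is a proper closed saturated subset of $B_i$, and it contains $B_i\cap B_j$ for all $j\neq i$.

For $a\gg 0$, the function $F_i=\mu^a u R_k$ is regular and homogeneous on $B_i\times V$, and vanishes on $B_i'\times V$. By Lemma \ref{lowest}, for $b\in B_i\setminus B_i'$ the zero set of $F_i(b,\cdot)$ is $\Sigma_b$. In particular, $F_i$ vanishes on the intersection of $B_i\times V$ with
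\[
 T_i=\Sigma\cup\bigcup_{j\neq i}(B_j\times V).
\]
By the Nullstellensatz, a power of $F_i$ is the restriction to $B_i\times V$ of a homogeneous polynomial $G_i$ vanishing on $T_i$. Taking further powers, we may assume that all the $G_i$ have the same degree. Then $F=\sum G_i$ and $B'=\bigcup B_i'$ have the required properties.
\end{proof}

\begin{thm}\label{upper}
For all $s\geq n\geq 2$ and $d\geq 1$, there is a resultant system consisting of at most $(s-1)N-(n-1)^2+1$ homogeneous polynomials.
\end{thm}

\begin{proof}
Start with $B=V^{s-1}$ and apply Proposition \ref{step} repeatedly, replacing $B$ by $B'$. After at most $(s-1)N-(n-1)^2+1$ steps, the remaining set has dimension less than $(n-1)^2$. Its matrices have rank at most $n-2$, so $Z(b)$ is infinite and $\Sigma_b=V$ for all of them. For any other $b$, one of the polynomials obtained cuts out $\Sigma_b$. As all these polynomials vanish on $\Sigma$, they form a resultant system.
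\end{proof}

\section{The geometric obstruction}\label{secGeo}

From now on we work over $\CC$, assume $s>n$, and set $\nu=n-1$ and $c=s-\nu$.

\subsection{Transversal zeros}

Let $W$ be a finite dimensional space of sections of a line bundle on a smooth variety of dimension $\nu$. At a zero $p$ of $f\in W^s$, a trivialization gives an evaluation $\ev_p\in W^*$ and a differential $df(p):T_p\to\CC^s$. Both are well defined up to a scalar. Let $\Xi_p\subset(\CC^s)^*$ be the annihilator of the image of $df(p)$.

\begin{defn}
A finite set $Z$ of zeros of $f$ is \emph{transversal} if $df(p)$ is injective for all $p\in Z$, and the evaluation map
\[
 W^s\longrightarrow\bigoplus_{p\in Z}\coker df(p)
\]
is surjective. We allow $f$ to have other zeros.
\end{defn}

The surjectivity says that the sum of the spaces $\ev_p\otimes\,\Xi_p$ in $(W^s)^*$ is direct. Equivalently, $(f',p'_1,\dots,p'_m)\mapsto(f'(p'_j))_j$ is a submersion at $(f,Z)$, where $m=|Z|$. It implies $mc\leq s\dim W$.

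Now take $W=V$, and let $\mathcal Z\subset V^s\times\PP^{\nu}$ be the incidence variety. It is smooth of dimension $sN-c$ and projects properly onto $\Sigma$. If $df(p)$ is injective, the projection is an immersion at $(f,p)$. It then defines a smooth branch $\Sigma_p$ of $\Sigma$ at $f$, of codimension $c$, with conormal space $\ev_p\otimes\,\Xi_p$. A system $f'$ close to $f$ has at most one zero near $p$, and it has one exactly when $f'\in\Sigma_p$.

\begin{lem}\label{branches}
Suppose that the whole zero set of some $f\in V^s$ is transversal and has $m\geq 1$ points. Then
\[
 \rho\geq\cd(I(\Sigma))\geq m(s-n)+1 .
\]
\end{lem}

\begin{proof}
The germ of $\Sigma$ at $f$ is the union of the $m$ branches $\Sigma_p$, whose conormal spaces are independent. In suitable local coordinates they are defined by disjoint sets of $c$ variables. We pass to the completed local ring and apply Lemma \ref{MV}.
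\end{proof}

For a finite set $A\subset\ZZ^\nu$, let $V_A$ be the space of Laurent polynomials with exponents in $A$. Let $\tau(A)$ be the largest size of a transversal set of zeros in $(\CC^*)^\nu$ of an element of $V_A^s$. Dehomogenizing, we have $V=V_{A_d}$ with $A_d=\{\alpha\in\NN^\nu:|\alpha|\leq d\}$.

\subsection{Systems on a product of projective lines}

The next lemma is a variant of the stationarity lemma of A.~T.~Blomenhofer and A.~Casarotti \cite{BC}. The argument is theirs; we need it for two different subspaces.

\begin{lem}\label{stationary}
Let $M$ be an irreducible representation of a connected algebraic group $G$, and let $U,U'\subset M$ be subspaces of dimensions $u,u'$. If $(h+u')u<\dim M$, then
\[
 (g_1U+\dots+g_hU)\cap U'=0\qquad\text{for general } g_1,\dots,g_h\in G .
\]
\end{lem}

\begin{proof}
Write $S_j(g)=g_1U+\dots+g_jU$, and let $e_j$ be the dimension of $S_j(g)\cap U'$ for general $g$. The sequence $e_j$ is non-decreasing and bounded by $u'$. Suppose $e_h>0$. Then $e_j=e_{j+1}>0$ for some $j$ with $h\leq j<h+u'$.

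The rule $g\mapsto S_{j+1}(g)\cap U'$ defines a rational map from $G^{j+1}$ to a Grassmannian. It is symmetric in the $g_i$. It does not depend on $g_{j+1}$, because its general value equals $S_j(g)\cap U'$. So it is constant, with value $K\neq 0$.

It follows that $K\subset S_j(g)$ on the whole open subset of $G^j$ where $\dim S_j(g)$ is maximal. This open set is stable under simultaneous left multiplication. Hence each such $S_j(g)$ contains every translate of $K$, and so it equals $M$. This gives $\dim M\leq ju$, a contradiction.
\end{proof}

Assume $n\geq 5$. For $t\geq 1$, set
\[
 \sigma_t=8t^3+(n-5)(z_t-1),\qquad u=z_t-1,\qquad u'=u+\sigma_t .
\]
For an integer $E\geq 2t$, consider the box
\[
 Q=\{0,\dots,2t-1\}^3\times\{0,\dots,E-1\}^{n-4}\subset\ZZ^\nu .
\]

\begin{prop}\label{box}
If $n\geq5$ and $n<s\leq\sigma_t$, then $\tau(Q)\geq z_t\,\bigl(|Q|/u-u'-2\bigr)$.
\end{prop}

\begin{proof}
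We have $V_Q=V_0\otimes V_1$, where $V_1$ consists of the polynomials of degree less than $E$ in each of the variables $y_1,\dots,y_{n-4}$. This is the space of sections of a line bundle on $(\PP^1)^\nu$, and $M=V_Q^*$ is an irreducible representation of $G=\SL_2^\nu$.

Take $\Gamma$ as in Proposition \ref{points}, and place it in the slice $y=0$. Let $U\subset M$ be spanned by the evaluations at its points. Let $U'\supset U$ be spanned by the evaluations and the first derivatives. Writing $U_0\subset V_0^*$ for the span of $\Gamma$, parts (1) and (3) of Proposition \ref{points} give $\dim U_0=u$ and
\[
 U=U_0\otimes\ev_0,\qquad U'=(V_0^*\otimes\ev_0)\oplus\bigoplus_{k=1}^{n-4}\bigl(U_0\otimes\partial_{y_k}|_0\bigr).
\]
So $\dim U=u$ and $\dim U'=u'$.

The space $(U'/U)^*$, of dimension $\sigma_t$, records the differentials along $\Gamma$ of the sections vanishing on $\Gamma$. It surjects onto the cotangent space at each point of $\Gamma$. For the first three directions this is Proposition \ref{points}(2), and for the others we use the sections in $y_kV_0$.

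Set $h=\lfloor(|Q|-1)/u\rfloor-u'\geq|Q|/u-u'-2$. We may assume $h\geq1$. Take general $g_1,\dots,g_h\in G$, and write $\Gamma_a,U_a,U_a'$ for the translates by $g_a$. The sets $\Gamma_a$ are disjoint and lie in the torus. By Lemma \ref{stationary},
\begin{equation}\label{indep}
 U_a'\cap\sum_{a'\neq a}U_{a'}=0\qquad\text{for every } a .
\end{equation}
Let $\mathcal L\subset V_Q$ be the space of sections vanishing on $Z=\bigcup_a\Gamma_a$. By \eqref{indep}, each map $\mathcal L\to(U_a'/U_a)^*$ is surjective. Choose general $f_1,\dots,f_s\in\mathcal L$. Since $s\geq\nu$, the differential $df(p)$ is injective for all $p\in Z$. Since $s\leq\sigma_t$, the images of the $f_i$ in each $(U'_a/U_a)^*$ are linearly independent.

Suppose that $\sum_{p\in Z}\ev_p\otimes\,\xi_p=0$, with $\xi_p\in\Xi_p$. The sum of the $U_a$ is direct by \eqref{indep}, so the partial sum over each $\Gamma_a$ vanishes. Fix $a$, and let $\sum_{p\in\Gamma_a}\lambda_p\ev_p=0$ be the unique relation on $\Gamma_a$. Then there is $\xi\in(\CC^s)^*$ with $\xi_p=\lambda_p\xi$ for all $p\in\Gamma_a$. As no $\lambda_p$ is zero, $\xi\in\Xi_p$ for all these $p$. This means that the linear combination $\xi(f)$ of the $f_i$ vanishes to order two on $\Gamma_a$. By the linear independence above, $\xi=0$.

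Hence $Z$ is transversal, and it has $hz_t$ points.
\end{proof}

\subsection{From boxes to the simplex}

We glue these systems by Viro's patchworking \cite{Vi}. The use of transversality to preserve non-generic conditions is as in the work of E.~Shustin \cite{Sh}. For a box $Q=\prod_i\{0,\dots,D_i-1\}$ with all $D_i\geq2$, the translates $Q_a=Q+(D_1a_1,\dots,D_\nu a_\nu)$, for $a\in\ZZ^\nu$, form a partition of $\ZZ^\nu$.

\begin{lem}\label{glue}
If $A$ contains $\beta$ of the boxes $Q_a$, then $\tau(A)\geq\beta\,\tau(Q)$.
\end{lem}

\begin{proof}
For each $i$, define $w_i:\ZZ\to\ZZ$ by $w_i(0)=0$ and
\[
 w_i(j+1)-w_i(j)=\lfloor j/D_i\rfloor+\lfloor(j+1)/D_i\rfloor .
\]
Set $w(\alpha)=\sum_i w_i(\alpha_i)$. Then $w(\alpha)-2\langle a,\alpha\rangle$ attains its minimum value $\ell_a$ exactly on $Q_a$.

For $F=\sum v_\alpha x^\alpha\in V_A^s$, with $v_\alpha\in\CC^s$, and for $\eta\neq0$, write
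\[
 F_\eta(x)=\sum v_\alpha\eta^{w(\alpha)}x^\alpha,\qquad
 H_a(F,\eta,x)=\eta^{-\ell_a}F_\eta(\eta^{-2a_1}x_1,\dots,\eta^{-2a_\nu}x_\nu).
\]
Then $H_a$ is polynomial in $\eta$, and $H_a(F,0,\cdot)$ is the part of $F$ supported on $Q_a$.

Let $f\in V_Q^s$ have transversal zeros $p_1,\dots,p_m$, with $m=\tau(Q)$. Choose $F^0\in V_A^s$ whose part on each box $Q_a\subset A$ is $f$ times the monomial that shifts $Q$ to $Q_a$. For these boxes and for $1\leq j\leq m$, consider the equations
\[
 H_a(F,\eta,x_{a,j})=0 .
\]
At $\eta=0$ they have the solution $F=F^0$, $x_{a,j}=p_j$. As the boxes are disjoint, the equations are submersive in $(F,(x_{a,j}))$ at this solution. Each of them also has injective differential with respect to its own $x_{a,j}$.

By the implicit function theorem, for small $\eta\neq 0$ there is a nearby solution with the same two properties. The points $\eta^{-2a}x_{a,j}$ are then distinct, and $F\mapsto F_\eta$ is an automorphism of $V_A^s$. Hence these $\beta m$ points form a transversal set of zeros of $F_\eta$.
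\end{proof}

\subsection{Removal of the extra zeros}

The systems obtained so far may have further zeros, even non-isolated ones, so Lemma \ref{branches} does not yet apply. We show that these zeros disappear if we give up a small part of the transversal ones.

We use a theorem of L.~R\'onyai, L.~Babai and M.~Ganapathy \cite{RBG}: for $e$ polynomials of degree at most $\delta$ in $k$ variables, the set of those that vanish at a point of $\CC^k$ takes at most $\binom{e\delta+k}{k}$ values. Set
\[
 \Pi=\binom{sN(d+1)+n+s}{n+s}.
\]

\begin{prop}\label{extra}
Suppose that $f\in V^s$ has a transversal set $Z$ of $m$ zeros. Then there is $f'\in V^s$ whose whole zero set is transversal and has at least $m(1-\ln\Pi/d)-1$ points.
\end{prop}

\begin{proof}
Let $\mathcal C=\bigoplus_{p\in Z}\ev_p\otimes\,\Xi_p\subset(V^s)^*$. Consider the nonzero elements of $\mathcal C$ of the form $\ev_q\otimes\,\xi$, with $q\in\PP^\nu\setminus Z$. The set of $p\in Z$ at which such an element has a nonzero component will be called a \emph{support}.

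Every support has more than $d$ points. Otherwise, some product of $d$ linear forms would vanish on it and not at $q$, which is impossible.

There are at most $\Pi$ supports. Indeed, choose coordinates on $\mathcal C$ adapted to the direct sum, and extend them to linear forms on $(V^s)^*$. Their values on $\ev_q\otimes\,\xi$ are $mc\leq sN$ polynomials of degree at most $d+1$ in $(q,\xi)\in\CC^{n+s}$. The set of those that vanish determines the support.

Pick $K=\lfloor(m/d)\ln\Pi\rfloor+1$ points of $Z$, independently and uniformly at random. A given support is missed with probability at most $e^{-Kd/m}<1/\Pi$. Hence there is $J\subset Z$, with $|J|\geq m-K$, that contains no support.

Let $\mathcal S$ be a small connected neighbourhood of $f$ in the manifold $\bigcap_{p\in J}\Sigma_p$. Its conormal space at $f$ is $\bigoplus_{p\in J}\ev_p\otimes\,\Xi_p$. Fix small balls around the points of $Z$, and shrink $\mathcal S$ so that its elements have no zeros on their boundaries. Let $\mathcal Z'$ be the set of $(f',q)\in\mathcal Z$ with $f'\in\mathcal S$ and $q$ outside the balls. It is a closed analytic subset of $\mathcal S\times\PP^\nu$, so its image in $\mathcal S$ is analytic.

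We claim that this image is not all of $\mathcal S$. If it were, then by generic smoothness there would be smooth points $(f',q)$ of a component of $\mathcal Z'$, with $f'$ arbitrarily close to $f$, at which the projection to $\mathcal S$ is a submersion. At such a point, every $\dot f\in T_{f'}\mathcal S$ has $\dot f(q)$ in the image of $df'(q)$. As $s>\nu$, some $\xi\neq0$ annihilates this image. Then $\ev_q\otimes\,\xi$ is conormal to $\mathcal S$ at $f'$. We normalize $q$ and $\xi$ to have norm one, let $f'\to f$, and pass to a convergent subsequence. The limit is a nonzero conormal vector $\ev_q\otimes\,\xi$ to $\mathcal S$ at $f$, with $q\notin Z$. Its support lies in $J$, a contradiction.

By transversality, $\mathcal S\cap\Sigma_p$ is also a proper analytic subset of $\mathcal S$ for each $p\in Z\setminus J$. Take $f'\in\mathcal S$ close to $f$ and outside all these subsets. Its zeros are the $|J|$ points near those of $J$, and they are transversal because this is an open condition.
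\end{proof}

We can now prove the lower bound.

\begin{thm}\label{lower}
Let $s>n\geq 5$.
\begin{enumerate}
\item For every $t\geq 1$ with $s\leq\sigma_t$, we have
\[
 \liminf_{d\to\infty}\frac{\rho(n,d,s)}{N}\ \geq\ (s-n)\,\frac{z_t}{z_t-1}.
\]
\item There is a constant $C_n$ such that $\rho(n,d,s)\geq(s-1-C_ns^{-1/3})N$ whenever $d\geq s^5$.
\end{enumerate}
Both statements remain true with $\cd(I(\Sigma))$ in place of $\rho$.
\end{thm}

\begin{proof}
Take $Q$ as in Proposition \ref{box}, and assume $d\geq\nu E$. Every box $Q_a$ that meets $A_{d-\nu E}$ is contained in $A_d$. So $A_d$ contains at least $|A_{d-\nu E}|/|Q|$ boxes, and $|A_{d-\nu E}|\geq N(1-\nu E/d)^\nu$. By Proposition \ref{box} and Lemma \ref{glue},
\begin{equation}\label{count}
 \tau(A_d)\ \geq\ N\,\frac{z_t}{z_t-1}\Bigl(1-\frac{\nu E}{d}\Bigr)^{\nu}\Bigl(1-\frac{u(u'+2)}{8t^3E^{n-4}}\Bigr).
\end{equation}
By Proposition \ref{extra} and Lemma \ref{branches},
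\begin{equation}\label{final}
 \rho\ \geq\ \cd(I(\Sigma))\ \geq\ (s-n)\Bigl(\tau(A_d)\Bigl(1-\frac{\ln\Pi}{d}\Bigr)-1\Bigr).
\end{equation}
Here $\ln\Pi=O(s\ln d)$ for $d\geq s$. All implied constants depend only on $n$. Letting $d\to\infty$ and then $E\to\infty$ gives (1).

For (2) we may assume that $s$ is large, by enlarging $C_n$. Let $t$ be minimal with $\sigma_t\geq s$. We have $z_t=2t^3(1+O(1/t))$, and both $\sigma_{t-1}$ and $\sigma_t$ equal $2(n-1)t^3(1+O(1/t))$. Hence $t$ has order $s^{1/3}$, and
\[
 (s-n)\,\frac{z_t}{z_t-1}=s-n+\frac{s-n}{z_t-1}=s-1+O(s^{-1/3}).
\]
Take $E=s^3$. As $u,u'=O(s)$ and $d\geq s^5$, the last two factors of \eqref{count} are $1-O(s^{-2})$, and so is $1-\ln\Pi/d$. Also $s/N=O(s^{-4})$. Substituting in \eqref{final} gives (2).
\end{proof}

\begin{cor}
For every $s>n\geq 5$ and all sufficiently large $d$, we have $\rho(n,d,s)>(s-n)N+1$.
\end{cor}

\section{Examples}

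We illustrate the two bounds with some numerical values.

\begin{exmp}
The bound of Theorem \ref{upper} is smaller than $sN-n^2+1$ by $N-2n+1$. For quadrics this difference is $\binom{n-1}{2}$, and it increases with $d$. For four ternary cubics we get $27$ equations instead of $32$. For six forms of degree $10$ in five variables we get $4990$ instead of $5982$.
\end{exmp}

\begin{exmp}
Take $n=5$ and $s=\sigma_t=8t^3$. Theorems \ref{lower}(1) and \ref{upper} give the following bounds for the limit points of $\rho/N$ as $d\to\infty$. We also list the value $s-n$ suggested by the linear case.
\[
\begin{array}{r|r|r|r|r|r}
t & z_t & s & s-n & \text{lower bound} & \text{upper bound}\\ \hline
1 & 6 & 8 & 3 & 3.60 & 7\\
2 & 30 & 64 & 59 & 61.03 & 63\\
3 & 84 & 216 & 211 & 213.54 & 215\\
10 & 2310 & 8000 & 7995 & 7998.46 & 7999
\end{array}
\]
\end{exmp}

\section{An application to cohomological dimension}

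G.~Faltings \cite{Fa} proved that a prime ideal of height $c\geq1$ in a polynomial ring in $D$ variables over a field has cohomological dimension at most $D-\lfloor(D-1)/c\rfloor$. The usual extremal examples are the reducible arrangements of Lemma \ref{MV}. The ideal $I(\Sigma)$ is prime of height $c=s-n+1$ in $D=sN$ variables, and Theorem \ref{lower} shows that it is asymptotically extremal.

\begin{cor}
Fix $n\geq 5$, and let $s\to\infty$ with $d\geq s^5$. Then, over $\CC$, the three numbers
\[
 sN-\rho(n,d,s),\qquad sN-\cd(I(\Sigma)),\qquad\Bigl\lfloor\frac{sN-1}{s-n+1}\Bigr\rfloor
\]
are all equal to $(1+O(s^{-1/3}))N$.
\end{cor}

\begin{proof}
For the first two, combine $\cd(I(\Sigma))\leq\rho$ with Theorems \ref{upper} and \ref{lower}. The third is $(1+O(1/s))N$.
\end{proof}

\end{document}
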